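\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fG}{\mathfrak G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title{Growing random networks with arbitrary attachment:\\ The phase transition has infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bond percolation on growing networks in which each new vertex chooses its neighbors by an arbitrary rule, which may depend on the entire history. We assume that the attachment probabilities lie between constant multiples of those of uniform and of linear preferential attachment. We prove that every phase transition at a positive threshold in this class has infinite order: the limiting size of the giant component, whenever it exists, is smaller than every power of the distance to the threshold. For locally convergent networks the lower bound on the attachment probabilities alone implies that this limit exists, that it is continuous, and that the critical susceptibility is finite. It does not imply infinite order, and we find the optimal bound that replaces it. Finally, we prove a bound of Berezinskii--Kosterlitz--Thouless type, with a sharp universal constant in the exponent, for any self-similar growing network to which independent random shortcuts are added.
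\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

In the Erd\H{o}s--R\'enyi graph the giant component grows linearly as the edge density passes its critical value. Callaway et al.~\cite{CHKNS} observed that a graph which is grown one vertex at a time behaves very differently. At distance $\eps$ from the critical point its giant component is smaller than every power of $\eps$, and one says that the transition has \emph{infinite order}. Dorogovtsev, Mendes and Samukhin~\cite{DMS} derived the form $\exp(-c/\sqrt\eps)$, familiar from the Berezinskii--Kosterlitz--Thouless transition. The phenomenon has since been found in so many growing networks that it is regarded as universal; see Krapivsky and Derrida~\cite{KD} and, for a recent account, Krapivsky~\cite{Kr}.

Rigorous results are available for particular attachment rules. The uniformly grown graph is treated by Bollob\'as, Janson and Riordan~\cite{BJR05} and Riordan~\cite{Ri}, see also Durrett~\cite{Du}, and uniform attachment with fixed outdegree by Bollob\'as and Riordan~\cite{BR05}. Dereich and M\"orters~\cite{DM}, whose paper is our starting point, allow any concave function of the degree. They express the size of the giant component through a killed multitype branching random walk and characterize the robust networks. On this basis Eckhoff, M\"orters and Ortgiese~\cite{EMO} obtain the near-critical asymptotics. Hazra, van der Hofstad and Ray~\cite{HHR} find the threshold for affine rules with fixed outdegree. A second unusual feature, the finiteness of the susceptibility at the critical point, is established by Jorritsma, Maillard and M\"orters~\cite{JMM} for models with independent edges, and by Banerjee et al.~\cite{BBHR} for uniform attachment. Both papers propose that growing networks form a universality class of their own.

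All this work rests on a description of the network by a branching process, or on closed equations for its component sizes. It leaves open which networks belong to the class, and why growth should force a transition of infinite order.

In this paper we prove universality without any such description. A new vertex may use degrees, ages, fitnesses, positions or global information about the network, and its rule may change with time or be chosen by an adversary. Apart from a moment bound on the outdegrees, we impose only two inequalities. The first says that any two old vertices have a chance of being joined through the new one. The second says that the attachment is at most linearly preferential. Theorem~\ref{main} shows that together they force a transition of infinite order. Neither of them can be dropped.

The proof identifies a simple mechanism. The first inequality makes the susceptibility finite at the critical point, so that long paths carry little weight there. Now ignore all edges born before a late time $m$, and ask for how long, on a logarithmic scale, the remaining network stays subcritical at parameter $p_c+\eps$. Because long paths carry little weight, replacing $\eps$ by $\eps/4$ turns a bounded excess over the critical susceptibility into a \emph{small} excess. By the second inequality a small excess needs a long time to grow. Hence the time gained in each such replacement tends to infinity. The total time is therefore much larger than $\log(1/\eps)$, and the giant component is exponentially small in this time.

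In allowing arbitrary rules we follow the spirit of Riordan and Warnke~\cite{RW}, who prove continuity of the transition for all Achlioptas processes on a fixed vertex set. General conditions under which the local limit determines the giant component are given by Alimohammadi, Borgs and Saberi~\cite{ABS} and van der Hofstad~\cite{vdH}. These results do not address the order of the transition.

\subsection{The model}

Write $[n]=\{1,\ldots,n\}$. A \emph{growing network} is a sequence $(G_n)_{n\in\IN}$ of random multigraphs, adapted to a filtration $(\cF_n)$, with the following properties:
\begin{itemize}
\item $G_1$ has the single vertex $1$ and no edges;
\item $G_{n+1}$ arises from $G_n$ by adding the vertex $n+1$ and, for every $v\in[n]$, a number $X_n(v)\ge0$ of edges from $n+1$ to $v$;
\item the outdegrees $O_n=\sum_vX_n(v)$ satisfy $\sup_n\IE O_n^2<\infty$.
\end{itemize}
Let $Z_n(v)$ be the indegree and $\deg_n(v)$ the total degree of $v$ in $G_n$. Paths and components always refer to the undirected graph. We consider two conditions. Their inequalities need only hold on events $\Omega_n\in\cF_n$ with $\IP(\Omega_n)\to1$.

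\begin{itemize}
\item[(L)] There is $\eta>0$ such that in every step one can mark at most one pair of the new edges, in an $\cF_{n+1}$-measurable way, so that for all distinct $u,v\in[n]$,
\[
\IP(\text{the marked edges lead to $u$ and $v$}\mid\cF_n)\ge\frac{2\eta}{n^2}.
\]
\item[(U)] There are $\gamma,\beta,\Lambda>0$ such that, with $w_n(v)=\gamma Z_n(v)+\beta$, for all $u,v\in[n]$,
\[
\IE[X_n(v)\mid\cF_n]\le\frac{w_n(v)}n,\qquad
\IE\bigl[X_n(u)(X_n(v)-\ind_{\{u=v\}})\bigm|\cF_n\bigr]\le\Lambda\frac{w_n(u)w_n(v)}{n^2}.
\]
\end{itemize}
The constant $\eta$ may be arbitrarily small, and $\gamma,\beta,\Lambda$ arbitrarily large. Without loss of generality $\beta\ge1$.

The percolated network $G_n^p$ is obtained by retaining every edge with probability $p$, independently of everything else. Let $\cC_n^p$ be its largest component and $\cC_n^p(v)$ the component of $v$. The \emph{threshold} is
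\[
p_c=\sup\{p\in[0,1]:\#\cC_n^p/n\to0\text{ in probability}\}.
\]
If $\#\cC_n^p/n$ converges in probability to a constant, we denote this constant by $\theta(p)$.

The network \emph{converges locally} to a locally finite random rooted graph $(\fG,o)$ if, for every $r$, the empirical distribution of the balls of radius $r$ in $G_n$ converges in probability to the law of the ball of radius $r$ around $o$; see~\cite{vdH}. We then write $\fC^p$ for the percolation cluster of $o$. We do not assume that $\fG$ has any Markov or independence property.

\subsection{Statement of the main results}

\begin{theo}[Infinite order]\label{main}
Suppose that a growing network satisfies \textup{(L)} and \textup{(U)}, and that $0<p_c<1$.
\begin{itemize}
\item[\textup{(a)}] For every $k\in\IN$,
\[
\lim_{\eps\downarrow0}\ \liminf_{n\to\infty}\ \IP\bigl(\#\cC_n^{p_c+\eps}>\eps^kn\bigr)=0.
\]
In particular, if the limits $\theta(p)$ exist, then $\theta(p_c+\eps)=o(\eps^k)$ for every $k$.
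\item[\textup{(b)}] If the network converges locally, then the limits exist, and there is $c>0$ such that, for all small $\eps>0$,
\[
\theta(p_c+\eps)\le\eps^{\,c\log\log(1/\eps)}.
\]
\end{itemize}
\end{theo}

The existence of the limits is part of our second theorem. This theorem does not need (U), and so it also applies to networks with many short cycles.

\begin{theo}[Locality and bounded susceptibility]\label{local}
Suppose that a growing network satisfies \textup{(L)} and converges locally. Then, for every $p\in(0,1]$, the limit $\theta(p)$ exists, and
\[
\theta(p)=\IP(\#\fC^p=\infty),\qquad \IE[\#\fC^p;\,\#\fC^p<\infty]\le\frac1{\eta p^2}.
\]
The function $\theta$ is continuous on $(0,1]$. In particular, $\theta(p)>0$ if and only if $\IE\#\fC^p=\infty$, and if $p_c>0$, then $\IE\#\fC^{p_c}<\infty$.
\end{theo}

The existence of a giant component is thus decided by a first moment, even at the critical point. As a consequence, the robustness criterion of~\cite[Theorem~1.6]{DM} extends to arbitrary rules in the following form.

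\begin{theo}[Robustness]\label{robust}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] If \textup{(U)} holds with $\gamma<\frac12$, then $p_c>0$.
\item[\textup{(b)}] Suppose that \textup{(L)} and \textup{(U)} hold and that the network converges locally. Let $a_r$ be the expected number of vertices of $\fG$ at distance $r$ from $o$. Then, for $p\in(0,1]$, we have $\theta(p)>0$ if and only if $\sum_ra_rp^r=\infty$. In particular, if the degree of $o$ has infinite second moment, then $\theta(p)>0$ for all $p>0$.
\end{itemize}
\end{theo}

One might expect that growth and a finite critical susceptibility already imply a transition of infinite order. This is false. Without (U) they imply exactly the following.

\begin{theo}[Transitions of finite order]\label{finite}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] If a growing network satisfies \textup{(L)}, converges locally and has $0<p_c<1$, then $\theta(p_c+\eps)=o(\eps^2)$.
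\item[\textup{(b)}] For every $s>2$ there are such a network and $c>0$ with $\theta(p_c+\eps)\ge c\,\eps^s$ for all small $\eps>0$.
\end{itemize}
\end{theo}

\begin{remark}
Condition (L) cannot be omitted from Theorem~\ref{main} either. Put independent Erd\H{o}s--R\'enyi graphs of asymptotic mean degree two on the blocks $[2^j,2^{j+1})$. Then (U) holds and $p_c=\frac12$, but $\#\cC_n^{p_c+\eps}\ge c\,\eps n$ with probability tending to one.
\end{remark}

Our last theorem gives the rate $\exp(-c/\sqrt\eps)$ when the transition is driven by independent edges. Let $(H_n)$ be a growing network. Construct $H_n(\lambda)$ by adding, independently for all $u<v\le n$ and independently of $(H_n)$, a \emph{shortcut} between $u$ and $v$ with probability $(\lambda/v)\wedge1$. Let $\lambda_c$ be the supremum of those $\lambda\ge 0$ for which the largest component $\cC_n(\lambda)$ of $H_n(\lambda)$ satisfies $\#\cC_n(\lambda)/n\to0$ in probability.

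Let $\mathcal S_k$ be the compact space of nonempty multisets of at most $k$ points of $[0,1]$, taken as a disjoint union according to size. We call $(H_n)$ \emph{self-similar} if, for every $k$, the measures
\[
\mu_{n,k}=\frac1n\sum_{C}\delta_{\{v/n\,:\,v\in C\}}
\]
on $\mathcal S_k$ converge weakly, in probability, to a deterministic measure $\mu_k$. Here $C$ runs through the components of $H_n$ with at most $k$ vertices. This holds whenever $(H_n)$ converges locally together with the rescaled birth times.

\begin{theo}[Random shortcuts]\label{short}
For every self-similar growing network with $\lambda_c>0$, and every $\lambda>\lambda_c$,
\[
\limsup_{n\to\infty}\frac{\IE\#\cC_n(\lambda)}n\le134\,\exp\Bigl(-\frac{\pi}{\sqrt{\lambda/\lambda_c-1}}\Bigr).
\]
\end{theo}

If $H_n$ has no edges, then $H_n(\lambda)$ is the uniformly grown graph. In this case $\lambda_c=\frac14$, and the giant component at $\frac14+\eps$ has relative size $\exp(-(\frac\pi2+o(1))/\sqrt\eps)$ by~\cite{Ri}. The constant $\pi$ is therefore optimal. We do not know whether a bound $\exp(-c/\sqrt\eps)$ holds in the full generality of Theorem~\ref{main}(b).

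\subsection{Examples}

\subsubsection{Arbitrary rules with fixed outdegree}

Fix $d\ge2$ and let the vertex $n+1$ choose $d$ neighbors independently from an $\cF_n$-measurable distribution $q_n$ on $[n]$. Suppose that, for constants $c,C>0$,
\begin{equation}\label{squeeze}
\frac cn\le q_n(v)\le\frac{C(1+Z_n(v))}n.
\end{equation}
Then (U) holds, and (L) holds if we mark the first two edges. Moreover $p_c<1$, see Remark~\ref{pcone}.

Condition \eqref{squeeze} is satisfied if $q_n(v)$ is proportional to $f(Z_n(v))$ for any function $f$ with $\inf f>0$ and $f(k)=O(k)$, as in the model of Krapivsky and Redner~\cite{KR}. It remains satisfied if the weights are multiplied by arbitrary $\cF_n$-measurable factors bounded away from zero and infinity. Such factors can describe fitness, ageing, communities, geometry or a centrality score. If $q_n(v)\le g(Z_n(v))/n$ for a function $g(k)=o(k)$, then $p_c>0$ by Theorem~\ref{robust}(a). Hence Theorem~\ref{main}(a) applies to every sublinear rule $f$ as above and to all its bounded perturbations.

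\subsubsection{Independent attachment}

In the model of~\cite{DM} the vertex $n+1$ is joined to each $v$ independently with probability $f(Z_n(v))/n$, for a concave function $f$ with $0<f(0)\le1$ and increments less than one. Then (U) holds for every $\gamma>\lim f(k)/k$. To verify (L), thin the new edges so that each is present with probability $f(0)/n$, and mark the remaining ones if there are exactly two. Once the local limit is known, Theorem~\ref{local} gives the size of the giant component, without the need for a continuity property of the survival probability.

\subsection{Overview}

Section~\ref{se2} derives from (L) a quadratic inequality for the component sizes. Section~\ref{se3} turns it into a bound on the number of paths at the critical point. Section~\ref{se4} uses (U) to control how path counts evolve in time. We prove Theorem~\ref{local} in Section~\ref{se5} and Theorem~\ref{main} in Section~\ref{se6}. Sections~\ref{se7}--\ref{se9} contain the proofs of the remaining theorems.

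Events hold \emph{with high probability} if their probability tends to one. The value of a constant $c$ may differ between occurrences.

\section{Properties of the component sizes}\label{se2}

In this section we assume (L) and fix $p\in(0,1]$. Let $\cF_n^p$ be generated by $\cF_n$ and $G_n^p$. For $h>0$ put $\psi(x)=1-e^{-hx}$ and $\varphi(x)=hx-\psi(x)$. Elementary calculations give
\begin{equation}\label{phi}
\varphi(x+y)-\varphi(x)-\varphi(y)=\psi(x)\psi(y),\qquad
\tfrac13h^2x\,(x\wedge h^{-1})\le\varphi(x)\le hx\psi(x).
\end{equation}
With $C$ running through the components of $G_n^p$, define
\[
\Phi_n=\sum_C\varphi(\#C),\qquad M_n=\frac1n\sum_C\#C\,\psi(\#C),\qquad Q_n=\frac1{n^2}\sum_C(\#C)^2.
\]
Then $\Phi_n\le hnM_n\le hn$ and $Q_n\le\#\cC_n^p/n$. The quantity $M_n$ is the magnetization of percolation theory~\cite{AB}. The next lemma replaces the closed equation for its limit that is available in solvable models~\cite{CHKNS,KD}.

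\begin{lemma}\label{key}
We have $\Phi_{n+1}\ge\Phi_n$ and
\[
\IE[\Phi_{n+1}-\Phi_n\mid\cF_n^p]\ge\eta p^2\bigl(M_n^2-Q_n-\ind_{\Omega_n^c}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{phi}, neither adding a vertex nor merging two components decreases $\Phi$. This proves the first claim, and the second one off $\Omega_n$. If the marked edges lead to different components $C,C'$ and are both retained, then $\Phi$ increases by at least $\psi(\#C)\psi(\#C')$. On $\Omega_n$ the expected increase is therefore at least
\[
\frac{\eta p^2}{n^2}\sum_{C\ne C'}\#C\,\psi(\#C)\,\#C'\,\psi(\#C')\ge\eta p^2(M_n^2-Q_n),
\]
where the sum is over ordered pairs.
\end{proof}

Define the truncated susceptibility, averaged over the percolation only, by
\[
\chi_n^k(p)=\IE\Bigl[\frac1n\sum_{v=1}^n\bigl(\#\cC_n^p(v)\wedge k\bigr)\Bigm|\cF_n\Bigr].
\]

\begin{prop}[A priori bound]\label{apriori}
Suppose that $\#\cC_n^p/n\to0$ in probability. Then, for every $k\in\IN$, with high probability $\chi_n^k(p)\le16/(\eta p^2)$.
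\end{prop}

\begin{proof}
Put $a=\eta p^2$ and $h=1/k$. Suppose that the events $A_m=\{\chi_m^k(p)>16/a\}$ have probability bounded away from zero along a subsequence, to which we restrict $m$. For $m\le n\le2m$ let $y_n=\IE[\Phi_n\mid A_m]/(h^2m)$. By \eqref{phi},
\[
\frac{16}{3a}\le y_m\le y_n\le2k\qquad\text{and}\qquad\IE[M_n\mid A_m]\ge\frac{hy_n}2.
\]
Moreover $\IE[Q_n+\ind_{\Omega_n^c}\mid A_m]\to0$, uniformly in $n\ge m$. For large $m$, Lemma~\ref{key} and Jensen's inequality thus give $y_{n+1}-y_n\ge ay_n^2/(5m)$. As $y_n\le2k$, it follows that $1/y_n-1/y_{n+1}\ge(1-o(1))\,a/(5m)$. Summing over $m\le n<2m$ yields $3a/16\ge1/y_m\ge(1-o(1))\,a/5$, a contradiction.
\end{proof}

\begin{remark}\label{pcone}
If the graphs $G_n$ are connected, then $\chi_n^k(p)\ge kp^{k-1}$ for $n\ge k$. Choosing $k>16/\eta$ and then $p$ close to one, we see that $p_c<1$.
\end{remark}

\section{Properties of the path counts}\label{se3}

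We first show that vertices of large degree carry few edges. Let
\[
e_n(D)=\frac1n\sum_{v=1}^n\deg_n(v)\,\ind\{\deg_n(v)>D\}.
\]

\begin{lemma}\label{sparse}
Suppose that \textup{(L)} holds and $p_c>0$, or that \textup{(U)} holds with $\gamma<\frac12$. Then $\lim_{D\to\infty}\limsup_{n\to\infty}\IE e_n(D)=0$.
\end{lemma}

\begin{proof}
The outdegrees have bounded second moments, so it suffices to prove the claim with indegrees in place of degrees.

In the first case fix $0<p<p_c$ and $k,\ell\in\IN$. Call an edge \emph{light} if its younger end has outdegree at most $\ell$. The expected number of other edges in $G_n$ is at most $cn/\ell$. The expected number of vertices of indegree larger than $D$ is at most $cn/D$. Those among them which receive at most $\sqrt D$ light edges therefore receive at most $cn/\sqrt D$ light edges in expectation.

It remains to bound the number $N\le\ell n$ of light edges pointing to vertices which receive more than $\sqrt D$ light edges. These edges start from at least $N/\ell$ different vertices. Each of these has a neighbor with at least $\sqrt D/\ell$ different neighbors. If $D$ is large, each of them thus lies in a component of $G_n^p$ of size at least $k$ with conditional probability at least $p/2$. Hence $\chi_n^k(p)\ge kpN/(2\ell n)$, and Proposition~\ref{apriori} gives $\limsup_n\IE N/n\le32\ell/(\eta p^3k)$. Let $D$, then $k$, then $\ell$ tend to infinity.

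In the second case let $g(x)=x^2$ for $x\le D$ and $g(x)=2Dx-D^2$ for $x>D$. Then $g(x+y)\le g(x)+g'(x)y+y^2$, $xg'(x)\le2g(x)$ and $g'(x)\le2(x\wedge D)$. By (U), the numbers $s_n=\IE\sum_vg(Z_n(v))$ satisfy
\[
s_{n+1}\le\Bigl(1+\frac{2\gamma}n\Bigr)s_n+c+2D\,\IE[O_n\ind_{\Omega_n^c}],
\]
where $c$ does not depend on $D$. The last term tends to zero, so $\limsup_ns_n/n\le c/(1-2\gamma)$. The claim follows because $x\le g(x)/D$ for $x>D$.
\end{proof}

In the rest of this section and in the next we assume (U), and we fix integers $D,R\ge2$ with $R$ even. A \emph{path} of length $r\ge0$ is a sequence of distinct vertices $v_0,\ldots,v_r$ together with edges joining consecutive ones. For $r\ge1$ a path and its reversal are different paths. A vertex of $G_n$ is \emph{tame} if $\deg_n(v)\le D$, and a path or cycle is tame if all its vertices are. Two parallel edges form a cycle. Let
\[
V_r(n)=\frac1n\sum\bigl(\gamma\deg_n(v_0)+\beta\bigr)\bigl(\gamma\deg_n(v_r)+\beta\bigr),
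\]
where the sum is over all tame paths of length $r$ in $G_n$. This quantity is nondecreasing in $D$, and it is bounded by a constant depending on $D$ and $r$.

We say that step $n$ \emph{closes a cycle} if two different edges of the vertex $n+1$ lead to the two ends, possibly equal, of a tame path of length at most $R$ in $G_n$.

\begin{lemma}\label{cycles}
The probability that step $n$ closes a cycle tends to zero. The expected number of tame cycles of length at most $R$ in $G_n$ is $o(n)$.
\end{lemma}

\begin{proof}
By (U), the conditional probability on $\Omega_n$ is at most $\Lambda\sum_{r\le R}V_r(n)/n=O(1/n)$. Degrees do not decrease, so the step that adds the youngest vertex of a tame cycle of length at most $R$ closes a cycle. Every vertex lies on at most $D^R$ such cycles, which gives the second claim.
\end{proof}

\begin{lemma}\label{critical}
Suppose that also \textup{(L)} holds and $p_c>0$. There is $K\ge1$, not depending on $D$ and $R$, such that with high probability
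\[
\sum_{r=0}^Rp_c^r\,V_r(n)\le K.
\]
\end{lemma}

\begin{proof}
Let $U_n^k$ be the set of vertices whose ball of radius $R+3$ is a tree with at most $k$ vertices. We claim that
\begin{equation}\label{goodballs}
\lim_{k\to\infty}\limsup_{n\to\infty}\IE[1-\#U_n^k/n]=0.
\end{equation}
Indeed, for any $d$, a set $S$ has at most $d\,\#S+ne_n(d)$ neighbors. Using Lemma~\ref{sparse} and induction on the distance, the expected proportion of vertices within distance $R+3$ of a vertex of degree larger than $D'$ is as small as we like if $D'$ and $n$ are large. The balls around the other vertices have bounded size. By Lemma~\ref{cycles}, applied with larger $D$ and $R$, the expected number of these balls which contain a cycle is $o(n)$. This proves \eqref{goodballs}.

Choose $p\in[p_c/2,p_c)$ with $p_c^R\le2p^R$. A path of length $r\le R$ starting in $U_n^k$ can be extended by at most one edge at each end in at least $(\deg_n(v_0)\vee1)(\deg_n(v_r)\vee1)$ ways. Every path arises at most four times as such an extension. The extended path starts at a vertex $x$ whose ball of radius $R+2$ is a tree with at most $k$ vertices. For such $x$, the sum of $p^{\text{length}}$ over all paths of length at most $R+2$ from $x$ is at most $\IE[\#\cC_n^p(x)\wedge k\mid\cF_n]$. Therefore
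\[
\sum_{r=0}^Rp_c^r\,V_r(n)\le\frac{8(\gamma+\beta)^2}{p^2}\,\chi_n^k(p)+c(D,R)\Bigl(1-\frac{\#U_n^k}n\Bigr).
\]
By Proposition~\ref{apriori}, the first term is with high probability at most $2^{11}(\gamma+\beta)^2/(\eta p_c^4)$. Let $K$ exceed this number by one. By \eqref{goodballs}, the asymptotic probability that the second term exceeds one is arbitrarily small for large $k$.
\end{proof}

\section{The evolution of the path counts}\label{se4}

We now discard the edges born early, a device that goes back to~\cite{BJR05,Ri}. For $m\le n$ let
\[
W_r(m,n)=\frac1n\sum w_n(v_0)\,w_n(v_r),\qquad F_z(m,n)=\sum_{r=0}^Rz^r\,W_r(m,n),
\]
where the first sum is over the tame paths of length $r$ in $G_n$ that use no edge of $G_m$. Note that $W_r(m,n)\le V_r(n)$, that $W_r(m,m)=0$ for $r\ge1$, and that $W_0(m,n)$ does not depend on $m$. A bound on $F_z$ implies a bound on the largest component.

\begin{lemma}\label{togiant}
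For $z\in(0,1]$ and $m\le n$, writing $F=F_z(m,n)$,
\[
\frac1n\IE[\#\cC_n^z\mid\cF_n]\le e_n(D)+\sqrt{\Bigl(\frac mn+e_n(D)\Bigr)F}+\frac{2F}R+\frac{D^R}n.
\]
\end{lemma}

\begin{proof}
Let $G'$ be the subgraph of $G_n^z$ formed by the tame vertices and those edges between them that are not in $G_m$. As $w_n\ge1$, the conditional expectation of the number of paths of length $r$ in $G'$ is at most $nz^rW_r(m,n)$. Let $Y$ be the set of tame vertices which lie in $[m]$ or have a neighbor in $G_n$ that is not tame. Then $\#Y\le m+ne_n(D)$. We count four kinds of vertices.

\emph{First}, at most $ne_n(D)$ vertices are not tame.

\emph{Second}, consider the vertices within distance $R/2$ of $Y$ in $G'$. Assign each of them to a nearest $y\in Y$, and let $N_y$ be the number assigned to $y$. Then $\sum_yN_y^2$ is at most the number of paths of length at most $R$ in $G'$. By the Cauchy--Schwarz inequality, $\IE[\sum_yN_y\mid\cF_n]\le\sqrt{\#Y\,nF}$.

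\emph{Third}, a vertex from which a path of length $R/2$ starts in $G'$ also starts a path of every shorter length. The expected number of these vertices is at most $\min_{r\le R/2}nz^rW_r(m,n)\le2nF/R$.

\emph{Finally}, the component in $G'$ of any other vertex avoids $Y$ and has at most $D^R$ vertices. It is therefore also its component in $G_n^z$.
\end{proof}

\begin{lemma}\label{drift}
There is a constant $B$, depending only on $\gamma,\beta,\Lambda$, with the following property. Writing $W_r=W_r(m,i)$, put
\begin{align*}
\Gamma_0(i)&=2\gamma W_0+\gamma^2\sqrt{W_0}+\beta^2,\\
\Gamma_r(i)&=2\gamma W_r+BW_{r-1}+B\sum_{j+l=r-2}W_jW_l\qquad\text{for }r\ge1.
\end{align*}
For every $A\ge1$ there are random variables $\xi_m\ge0$, tending to zero in probability, such that for all $r\le R$ and $m\le n\le n'\le Am$,
\[
n'W_r(m,n')\le nW_r(m,n)+\sum_{i=n}^{n'-1}\Gamma_r(i)+\xi_mm.
\]
\end{lemma}

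\begin{proof}
Let $I_i=(i+1)W_r(m,i+1)-iW_r(m,i)$, and abbreviate $w=w_i$ and $X=X_i$. Suppose that step $i$ does not close a cycle. Then every tame vertex receives at most one new edge, so its weight is multiplied by at most $b=1+\gamma$. Paths that cease to be tame only decrease $I_i$. We bound the other contributions by nonnegative sums, and use (U) to bound the conditional expectations of these sums on $\Omega_i$.
\begin{itemize}
\item An old path of length $r\ge1$ with ends $u,v$ receives at most one edge at its ends, and gains the weight $\gamma(X(u)w(v)+X(v)w(u))$. The expected total is at most $2\gamma W_r$.
\item An old path of length zero at $v$ gains $(2\gamma w(v)+\gamma^2)X(v)$. By the Cauchy--Schwarz inequality the expected total is at most $2\gamma W_0+\gamma^2\sqrt{W_0}$. The new vertex is a path of length zero with weight $\beta^2$.
\item A new path of length $r\ge1$ ending at $i+1$ extends an old path of length $r-1$, say from $x$ to $u$. This old path contributes at most $b\beta w(x)X(u)$. Including reversals, the expected total is at most $2b\beta W_{r-1}$.
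\item A new path with $i+1$ as an inner vertex joins an old path from $x$ to $u$ and an old path from $v\ne u$ to $y$, whose lengths satisfy $j+l=r-2$. This pair contributes at most $b^2w(x)X(u)X(v)w(y)$. The expected total is at most $\Lambda b^2\sum_{j+l=r-2}W_jW_l$.
\end{itemize}
Put $B=\max(2b\beta,\Lambda b^2)$. Every vertex lies on a bounded number of tame paths of length $r$, so in all cases $|I_i|\le c(1+O_i)$, with $c$ depending on $D$ and $R$. Let $E_i$ be the event that $\Omega_i$ fails or step $i$ closes a cycle. We have shown that
\[
\IE[I_i\mid\cF_i]\le\Gamma_r(i)+c\,\IE[(1+O_i)\ind_{E_i}\mid\cF_i].
\]
The expectation of the last term tends to zero, by Lemma~\ref{cycles} and the Cauchy--Schwarz inequality. The martingale with increments $I_i-\IE[I_i\mid\cF_i]$, for $m\le i<Am$, has a maximal modulus of order $\sqrt m$ in $L^2$, by Doob's inequality. Summation completes the proof.
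\end{proof}

For $p_c<z\le1$ we measure the excess over the critical path count by
\[
T_z(m,n)=F_z(m,n)-F_{p_c}(m,n)=\sum_{r=1}^R(z^r-p_c^r)\,W_r(m,n).
\]
The next result says that this excess grows at most polynomially in time. It is crucial that the exponent does not depend on the truncation.

\begin{prop}[Growth of the excess]\label{excess}
Suppose that also \textup{(L)} holds and $p_c>0$. There is $\varrho>0$ such that, for all $D$, $R$, $A\ge1$ and $z\in(p_c,1]$, the following holds with high probability as $m\to\infty$. For all $m\le n\le n'\le Am$,
\[
T_z(m,n')\le\bigl(T_z(m,n)+2(z-p_c)\bigr)\Bigl(\frac{n'}n\Bigr)^{\varrho},
\]
provided that the right-hand side is at most one.
\end{prop}

\begin{proof}
Write $p=p_c$, $\eps=z-p$ and $T(i)=T_z(m,i)$. All coefficients $z^r-p^r$ are nonnegative. Hence, with $F_z=F_z(m,i)$ and $F_p=F_p(m,i)$,
\[
\sum_{r=1}^R(z^r-p^r)\,\Gamma_r(i)\le2\gamma T(i)+B(zF_z-pF_p)+B(z^2F_z^2-p^2F_p^2).
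\]
If $F_p\le K$ and $T(i)\le1$, then $zF_z-pF_p\le T(i)+\eps K$ and $zF_z+pF_p\le1+2K$. The right-hand side is then at most $\varrho\,(T(i)+\eps)$, where $\varrho=2\gamma+2BK(1+K)$.

By Lemma~\ref{critical}, the expected number of $i\in[m,Am]$ with $F_p(m,i)>K$ is $o(m)$. The $\Gamma_r(i)$ are bounded, so these times can be absorbed in the error term of Lemma~\ref{drift}. With high probability we therefore have
\[
n'T(n')\le nT(n)+\varrho\sum_{i=n}^{n'-1}(T(i)+\eps)+\eps m
\]
for all $m\le n\le n'\le Am$ such that $T(i)\le1$ for $n\le i<n'$. In terms of $u_i=i(T(i)+\eps)$ this gives
\[
u_{n'}\le u_n+\eps n+(\varrho+1)\sum_{i=n}^{n'-1}\frac{u_i}i.
\]
The discrete Gronwall inequality and $1+(\varrho+1)/i\le(1+1/i)^{\varrho+1}$ yield $u_{n'}\le(u_n+\eps n)(n'/n)^{\varrho+1}$, which implies the stated bound. By induction on $n'$, the proviso guarantees that $T(i)\le1$ for $n\le i<n'$.
\end{proof}

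\section{Proof of Theorem \ref{local}}\label{se5}

Fix $p$ and put $\zeta=\IP(\#\fC^p=\infty)$. For every $k$, the proportion of vertices in components of $G_n^p$ of size $k$ converges in probability to $\IP(\#\fC^p=k)$. Indeed, its conditional mean given $G_n$ converges by assumption, and its conditional variance vanishes because two uniform vertices are far apart with high probability. It follows that $\#\cC_n^p/n\le\zeta+o(1)$ in probability, and that
\[
M_n\to M(h):=\IE\bigl[1-e^{-h\#\fC^p}\bigr],\qquad \frac{\Phi_n}n\to\Phi(h)\le hM(h)
\]
in probability, for a constant $\Phi(h)$. Splitting the sum defining $Q_n$ at a large fixed size, we also get $\IE Q_n\le\zeta\,\IE\#\cC_n^p/n+o(1)$.

Let $\ell=\liminf_n\IE\#\cC_n^p/n$ and $0<t<1$. Take expectations in Lemma~\ref{key} and sum over the steps $tn\le i<n$, using $\#\cC_i^p/i\le\#\cC_n^p/(tn)$. Dividing by $(1-t)n$ and passing to the limit along a sequence that realizes $\ell$, we find $\Phi(h)\ge\eta p^2(M(h)^2-\zeta\ell/t)$. Letting $t\uparrow1$ gives
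\begin{equation}\label{stationary}
M(h)^2-\zeta\ell\le\frac{hM(h)}{\eta p^2}.
\end{equation}
As $h\downarrow0$ we have $M(h)\to\zeta$, so $\zeta^2\le\zeta\ell$ and hence $\ell\ge\zeta$. Together with the upper bound this shows that $\#\cC_n^p/n\to\zeta$ in probability.

Now $\ell=\zeta\le M(h)$, and \eqref{stationary} implies
\[
0\le M(h)-\theta(p)=\IE\bigl[1-e^{-h\#\fC^p};\,\#\fC^p<\infty\bigr]\le\frac h{\eta p^2}.
\]
Dividing by $h$ and letting $h\downarrow0$ gives the bound on the susceptibility. Finally, $M(h)=1-\sum_ke^{-hk}\IP(\#\fC^p=k)$ is continuous in $p$, and it converges to $\theta(p)$ locally uniformly on $(0,1]$. Hence $\theta$ is continuous. In particular $\theta(p_c)=0$ if $p_c>0$, and the remaining statements follow. \qed

\section{Proof of Theorem \ref{main}}\label{se6}

Write $p=p_c$ and $z_j=p\exp(4^{-j})$. We only consider $j$ so large that $z_j\le1$. Then
\begin{equation}\label{zj}
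p\,4^{-j}\le z_j-p\le4^{-j}.
\end{equation}

\subsection*{Passing from one scale to the next}

Let $\kappa(0)=0$ and, for $x>0$,
\[
\kappa(x)=\frac{(e^{x/4}-1)^2}{e^x-1}=\frac{\tanh(x/8)}{1+e^{x/2}}\le x\wedge e^{-x/2}.
\]
The weight of the critical paths whose length is of order $4^j$ is measured by
\[
\Delta_j(n)=\sum_{r=0}^Rp^r\kappa(r4^{-j})\,V_r(n).
\]
With $x=r4^{-j}$ we have $z_j^r-p^r=p^r(e^x-1)$ and $z_{j+1}^r-p^r=p^r(e^{x/4}-1)$. The Cauchy--Schwarz inequality and $W_r(m,n)\le V_r(n)$ thus give
\begin{equation}\label{interpol}
T_{z_{j+1}}(m,n)^2\le T_{z_j}(m,n)\,\Delta_j(n).
\end{equation}

Suppose we are given $j_0$ and numbers $b_j$ with $4^{-j}\le b_j\le\frac14$ for $j\ge j_0$. With $\varrho$ from Proposition~\ref{excess}, put
\[
t_j=\Bigl\lfloor\frac1{2\varrho}\log_2\frac1{4b_j}\Bigr\rfloor,\qquad s_j=\sum_{i=j_0}^{j-1}t_i,\qquad n_j=2^{s_j}m.
\]
Fix $J>j_0$. Choose an even $R\ge2^{s_J}$, and use Lemma~\ref{sparse} to choose $D$ with $\limsup_n\IE e_n(D)\le2^{-s_J}$. Consider the event
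\[
\mathcal A_m=\{\Delta_j(n_j)\le b_j\text{ for all }j_0\le j<J\}.
\]
With high probability the conclusion of Proposition~\ref{excess} holds for $A=2^{s_J}$ and all of $z_{j_0},\ldots,z_J$. If also $\mathcal A_m$ occurs, we claim that
\[
T_{z_j}(m,n_j)\le1\qquad\text{for }j_0\le j\le J.
\]
For $j=j_0$ we have $n_j=m$, and the left-hand side is zero. If the claim holds for some $j<J$, then $T_{z_{j+1}}(m,n_j)\le\sqrt{b_j}$ by \eqref{interpol}. Moreover $2(z_{j+1}-p)\le\sqrt{b_j}$ by \eqref{zj}. Since $2\sqrt{b_j}\,2^{\varrho t_j}\le1$, Proposition~\ref{excess} gives the claim for $j+1$.

By Lemma~\ref{critical}, we conclude that $F_{z_J}(m,n_J)\le K+1$ on $\mathcal A_m$, except on an event of vanishing probability. Lemma~\ref{togiant} and Jensen's inequality now yield
\begin{equation}\label{upshot}
\limsup_{m\to\infty}\ \IE\Bigl[\frac{\#\cC_{n_J}^{z_J}}{n_J}\,;\,\mathcal A_m\Bigr]\le c_K\,2^{-s_J/2},
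\end{equation}
where $c_K$ depends only on $K$. It remains to choose $b_j\to0$ in such a way that $\mathcal A_m$ is likely.

\subsection*{Proof of part (a)}

By a diagonal argument there is a sequence of integers $N\to\infty$ along which the averages $\frac1N\sum_{i=1}^N\IE V_r(2^i)$ converge for all $r$ and $D$. Let $\overline V_r$ be the supremum over $D$ of the limits. The variables $V_r(n)$ are bounded for fixed $r$ and $D$, so Lemma~\ref{critical} implies $\sum_{r\ge0}p^r\overline V_r\le K$. Put
\[
\delta_j=\sum_{r=0}^\infty p^r\kappa(r4^{-j})\,\overline V_r.
\]
The sums $\sum_j\kappa(r4^{-j})$ are bounded uniformly in $r$, and therefore
\begin{equation}\label{summable}
\sum_j\delta_j<\infty.
\end{equation}
Let $b_j=4^{-j}+(\sum_{i\ge j}\delta_i)^{1/2}$. Then $b_j\to0$ and $\sum_j\delta_j/b_j<\infty$. Given $\alpha>0$, choose $j_0$ so large that $b_{j_0}\le\frac14$ and $\sum_{j\ge j_0}\delta_j/b_j<\alpha$. By Markov's inequality,
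\[
\frac1N\sum_{i=1}^N\IP(\mathcal A_{2^i}^c)\le\sum_{j=j_0}^{J-1}\frac1{b_j}\,\frac1N\sum_{i=1}^N\IE\Delta_j(2^{i+s_j}).
\]
The shifts $s_j$ do not affect the limits of the averages. Along our sequence the right-hand side thus has a limit smaller than $\alpha$. Hence $\IP(\mathcal A_m^c)\le\alpha$ for infinitely many $m$, and \eqref{upshot} gives, for all $J>j_0$ and $x>0$,
\[
\liminf_{n\to\infty}\IP(\#\cC_n^{z_J}>xn)\le\alpha+\frac{c_K\,2^{-s_J/2}}x.
\]

For small $\eps>0$ let $J$ be maximal with $z_J\ge p+\eps$. Then $\eps\ge p\,4^{-J-1}$ by \eqref{zj}. Take $x=\eps^k$. As $t_j\to\infty$, we have $s_J/J\to\infty$, so the last term tends to zero as $\eps\downarrow0$. Percolation is monotone in the parameter and $\alpha$ was arbitrary, so (a) follows. \qed

\subsection*{Proof of part (b)}

The limits $\theta(z)$ exist by Theorem~\ref{local}. Each $V_r(n)$ is the average over all vertices of a bounded function of the ball of radius $r+1$. It therefore converges in probability to a constant, which is at most $\overline V_r$. We may now take $b_j=\delta_j+4^{-j}$ and $j_0$ large, and obtain $\IP(\mathcal A_m)\to1$. Then \eqref{upshot} reads $\theta(z_J)\le c_K2^{-s_J/2}$.

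By \eqref{summable} the sum $\Sigma=\sum_jb_j$ is finite, and the inequality between the arithmetic and geometric means gives
\[
\sum_{j=j_0}^{J-1}\log\frac1{b_j}\ge(J-j_0)\log\frac{J-j_0}\Sigma.
\]
Thus $s_J\ge cJ\log J$ for large $J$. Choosing $J$ as in part (a), so that $J\ge\log_4(p/\eps)-1$, completes the proof. \qed

\section{Proof of Theorem \ref{robust}}\label{se7}

(a) Fix $a\in(2\gamma,1)$. There is $c_1>0$, depending only on $a,\gamma,\beta$, such that $\Gamma_0\le aW_0+(1-a)c_1$. Write $W_0(n)=W_0(m,n)$ and $u_n=n(W_0(n)-c_1)$. Lemma~\ref{drift} gives
\[
u_n\le u_m+a\sum_{i=m}^{n-1}\frac{u_i}i+\xi_mm\qquad\text{for }m\le n\le Am.
\]
By Gronwall's inequality, $u_n\le2A^a(c(D)+\xi_m)m$ for large $m$. Taking $m=\lceil n/A\rceil$ with $A$ large shows that, for every $D$, with high probability $W_0(n)\le c_1+1$.

Put $c_2=c_1+2$ and choose $z\in(0,1]$ with $Bzc_2+Bz^2c_2^2\le1-a$. Whenever $F=F_z(m,i)\le c_2$, we have
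\[
\sum_{r=0}^Rz^r\Gamma_r(i)\le aF+(1-a)c_1+BzF+Bz^2F^2\le c_1+1+a.
\]
Moreover $F_z(m,m)=W_0(m)\le c_1+1$ with high probability. Since $c_1+1+a<c_2$, Lemma~\ref{drift} and induction on $n$ show that, for any $D,R,A$, with high probability $F_z(m,n)\le c_2$ for all $m\le n\le Am$. Apply Lemma~\ref{togiant} with $m=\lceil n/A\rceil$, and let $A,D,R\to\infty$, using Lemma~\ref{sparse}. This gives $\#\cC_n^z/n\to0$ in probability, so $p_c\ge z$.

(b) By Lemma~\ref{cycles}, which holds for all $D$ and $R$, the local limit is almost surely a tree. Hence $\IE\#\fC^p=\sum_ra_rp^r$, and the criterion follows from Theorem~\ref{local}. The mass transport principle for local limits~\cite{BS} gives
\[
a_2=\IE\sum_{v\sim o}(\deg(v)-1)=\IE[\deg(o)(\deg(o)-1)],
\]
which proves the last statement. \qed

\section{Proof of Theorem \ref{finite}}\label{se8}

(a) We use Newman's change of measure~\cite{Ne}, in the relative entropy form of Dewan and Muirhead~\cite{DeMu}. Given $\fG$, explore the cluster of $o$ by testing, one at a time, untested edges from the part found so far to vertices outside it. Write $\IP_q$ for the law under which the outcomes are independent Bernoulli variables with parameter $q$. The number $N$ of tests is a stopping time, and it is finite exactly when the cluster is. With $p=p_c$, Wald's identity and Theorem~\ref{local} give $p\,\IE_pN=\IE\#\fC^p-1<\infty$.

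Let $\mathcal H_k$ be generated by $\fG$ and the first $k$ outcomes, and put $g_k=\IE_p[(N-k)^+\mid\mathcal H_k]$. For $q=p+\eps<1$ let $L_i$ be the likelihood ratio of the $i$th outcome, and let
\[
I=-\IE_p\log L_i=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}=O(\eps^2).
\]
By Jensen's inequality and Wald's identity,
\[
\IP_q(N<\infty\mid\mathcal H_k)=\IE_p\Bigl[\prod_{k<i\le N}L_i\Bigm|\mathcal H_k\Bigr]\ge e^{-Ig_k}.
\]
Hence $\theta(q)\le I\,\IE_qg_k\le I\,(q/p)^k\,\IE_p(N-k)^+$. Divide by $\eps^2$, let $\eps\downarrow0$ and then $k\to\infty$.

(b) Split $\IN$ into consecutive blocks, the $j$th of which has $j+1$ elements. Let $Y,Y_1,Y_2,\ldots$ be independent with $\IP(Y\le y)=y^{s-1}$ for $0\le y\le1$. Since $s>2$, we have $\IE[1/Y]<\infty$. Join any two vertices of the $j$th block independently with probability $2(1-Y_j)/(j+1)$. Add shortcuts as in Theorem~\ref{short}, with $\lambda>0$ so small that $2\lambda\IE[1/Y]<1$. The result is a growing network. It satisfies (L), as we see by marking the new shortcuts whenever there are exactly two.

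The set $[n]$ meets of order $\sqrt n$ blocks, each of size $O(\sqrt n)$. Thus, with high probability, explorations to a bounded depth from two independent uniform vertices never enter a block twice. The usual Poisson approximation shows that the network converges locally to the following tree.

A \emph{patch} at position $x\in(0,1)$ is a Galton--Watson tree with Poisson offspring of mean $2(1-Y)$, with an independent copy of $Y$ for each patch. The root starts a patch at a uniform position. Every vertex of a patch at $x$ is joined to the roots of new patches, whose positions form a Poisson process on $(0,1)$ with intensity $\lambda\,dy/(x\vee y)$.

For $p=\frac12$ the cluster of the root of a patch within that patch has mean size $\IE[1/Y]$. Since
\[
\int_0^1\frac{y^{-1/2}}{x\vee y}\,dy\le4x^{-1/2},
\]
the sum of $x^{-1/2}$ over the patches of generation $i$ that are reached by $\fC^{1/2}$ has expectation at most $2(2\lambda\IE[1/Y])^i$. Hence $\fC^{1/2}$ is finite, and $\theta(\frac12)=0$ by Theorem~\ref{local}.

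For $p=\frac12+\eps$ with $\eps\le\frac14$, a percolated patch with $Y\le\eps$ has offspring mean at least $1+\eps/2$, and so survives with probability at least $c\,\eps$. Theorem~\ref{local} gives $\theta(\frac12+\eps)\ge c\,\eps^s$, and in particular $p_c=\frac12$. \qed

\section{Proof of Theorem \ref{short}}\label{se9}

We use the following case of Theorem~3.1 of Bollob\'as, Janson and Riordan~\cite{BJR07}. Suppose that at most $n$ random points of a compact metric space are given, and that their counting measure divided by $n$ converges weakly in probability to a deterministic measure $\mu$. Join points $x,y$ independently with probability $\mathsf k(x,y)/n$, where $\mathsf k\ge0$ is symmetric and continuous. If the integral operator with kernel $\mathsf k$ on $L^2(\mu)$ has norm larger than one, then with high probability there is a component of size at least $cn$.

As in Section~\ref{se8}, the network $H_n(\lambda)$ satisfies (L) for every $\lambda>0$. Apply Proposition~\ref{apriori} to it, with $p=1$ and some $\lambda<\lambda_c$. We find a constant $c$ such that, for every $k$, with high probability
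\begin{equation}\label{fewlarge}
\text{at most $cn/k$ vertices lie in components of $H_n$ of size larger than $k$.}
\end{equation}
Let $\mu$ be the increasing limit of the measures $\mu_k$. For $\phi\in L^2[0,1]$ and a multiset $S$ put $\sJ\phi(S)=\sum_{x\in S}\phi(x)$. The intensity of points under $\mu$ is at most Lebesgue measure, so this defines a bounded operator $\sJ_k:L^2[0,1]\to L^2(\mu_k)$.

For $0<\delta<1$ let $\sK_\delta$ be the operator on $L^2[0,1]$ with kernel $1/(x\vee y\vee\delta)$. Then $\sJ_k\sK_\delta\sJ_k^*$ has the continuous kernel
\[
\mathsf k_\delta(S,S')=\sum_{x\in S}\sum_{y\in S'}\frac1{x\vee y\vee\delta}.
\]

The following lemma contains all that we need to know about $(H_n)$. The weight $(xy)^{-1/2}$ in its proof is analogous to the tilt used by Hutchcroft~\cite{Hu} on nonunimodular graphs.

\begin{lemma}\label{Jnorm}
For every $k$ we have $\|\sJ_k\|^2\le1/(4\lambda_c)$.
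\end{lemma}

\begin{proof}
Two components of $H_n$ with rescaled vertex sets $S,S'$ are joined by a shortcut with probability at least $1-\exp(-\lambda\mathsf k_\delta(S,S')/n)$. By the result quoted above, $\|\sJ_k\sK_\delta\sJ_k^*\|\le1/\lambda_c$.

We can write $\sK_\delta=\mathsf A\mathsf A^*$, where $\mathsf Af(x)=\int_{x\vee\delta}^\infty f(t)\,dt/t$ for $f\in L^2(\delta,\infty)$. Thus $\|\sJ_k\mathsf Af\|^2\le\|f\|^2/\lambda_c$. Define a symmetric measure $\nu$ on $[0,\infty)^2$ by
\[
\int g\,d\nu=\int\sum_{x,y\in S}\frac{g(\log\frac1x,\log\frac1y)}{\sqrt{xy}}\ \mu(dS).
\]
Take $\delta=e^{-L}$ and $f(t)=t^{-1/2}\ind_{(\delta,1)}(t)$, for which $\|f\|^2=L$ and $\mathsf Af(x)=2(x^{-1/2}-1)$ on $[\delta,1]$. Letting $k\to\infty$ we obtain
\begin{equation}\label{test}
\int_{[0,L]^2}(1-e^{-a/2})(1-e^{-b/2})\,\nu(da,db)\le\frac L{4\lambda_c}.
\end{equation}

Now we use growth. For $0<t<1$, two vertices in a component of $H_{\lfloor tn\rfloor}$ of size at most $k$ are also connected in $H_n$. By \eqref{fewlarge}, all but $ckn/k'$ of these pairs lie in components of $H_n$ of size at most $k'$. Let $n$, then $k'$, then $k$ tend to infinity. For continuous $g\ge0$ with compact support in $(0,1)^2$, extended by zero, this gives
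\[
t\int\sum_{x,y\in S}g(x,y)\,\mu(dS)\le\int\sum_{x,y\in S}g(x/t,y/t)\,\mu(dS).
\]
Equivalently, $\nu(E+(s,s))\ge\nu(E)$ for all Borel sets $E$ and $s\ge0$.

Let $E\subset[a,a+\ell)\times[0,\infty)$ be bounded. Its translates by $(j\ell,j\ell)$, $j\ge0$, are disjoint, and $L/\ell-O(1)$ of them lie in $[0,L]^2$. The integrand in \eqref{test} tends to one on these translates as $j\to\infty$. Letting $L\to\infty$ gives $\nu(E)\le\ell/(4\lambda_c)$. Hence the marginals of $\nu$ have density at most $1/(4\lambda_c)$.

Finally, for $\phi\ge0$ put $\tilde\phi(a)=e^{-a/2}\phi(e^{-a})$. By the Cauchy--Schwarz inequality,
\[
\|\sJ_k\phi\|^2\le\int\tilde\phi(a)\tilde\phi(b)\,\nu(da,db)\le\frac1{4\lambda_c}\int_0^\infty\tilde\phi(a)^2\,da=\frac{\|\phi\|^2}{4\lambda_c}.\qedhere
\]
\end{proof}

The next lemma is a variant of the eigenvalue computation for the uniformly grown graph; compare~\cite{BJR05,Ri}.

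\begin{lemma}\label{eigen}
Let $0<\omega<\pi/8$ and $\delta=\exp(8-\pi/\omega)$. The operator on $L^2[0,1]$ with kernel $\frac13+1/(x\vee y\vee\delta)$ has norm at most $1/\sigma$, where $\sigma=\frac14+\omega^2$.
\end{lemma}

\begin{proof}
Decreasing $\delta$ increases the norm. As $\arctan x\le x$, we may therefore assume instead that
\[
\omega\log\tfrac1\delta=\pi-\arctan4\omega-2\arctan2\omega.
\]
Let $u(x)=x^{-1/2}\sin(\omega\log\frac1x+\arctan4\omega)$ on $[\delta,1]$, and $u=u(\delta)$ on $[0,\delta]$. Then $u>0$, and differentiation shows that
\[
(x^2u')'=-\sigma u\ \text{ on }(\delta,1),\qquad-\delta u'(\delta+)=\sigma u(\delta),\qquad u(1)=-\tfrac43u'(1).
\]
The first two identities give $u'(x)=-\sigma x^{-2}\int_0^xu$ for $x>\delta$. If $v$ is the image of $u$ under the operator, then $\sigma v$ and $u$ thus have the same derivative, and by the third identity the same value at $1$. Hence $u$ is a positive eigenfunction with eigenvalue $1/\sigma$, and the Schur test gives the claim.
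\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
Let $\omega>\frac12\sqrt{\lambda/\lambda_c-1}$ and $\delta=\exp(8-\pi/\omega)$. Since $\sqrt6\,e^4<134$, it suffices to show that $\limsup_n\IE\#\cC_n(\lambda)/n\le\sqrt{6\delta}$. We may assume that $\delta<1$.

By Lemmas~\ref{Jnorm} and~\ref{eigen}, the operator on $L^2(\mu_k)$ with kernel $\lambda(\mathsf k_\delta(S,S')+\frac13\#S\,\#S')$ has norm at most $\lambda/(4\lambda_c\sigma)<1$. The trace of a high even power of this operator is thus less than one, and this trace is a weakly continuous function of the measure. With high probability the operator with the same kernel on $L^2(\mu_{n,k})$ therefore has norm less than one too.

To restate this, index vectors and matrices by the components $C$ of $H_n$ of size at most $k$. Put $s(C)=\#C$ and $P(C,C')=\lambda\mathsf k_\delta(C/n,C'/n)/n$. Then, with high probability,
\begin{equation}\label{matrix}
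\Bigl\|P+\frac\lambda{3n}ss^{\mathsf T}\Bigr\|<1.
\end{equation}
On this event $\|P\|<1$, and $y=(I-P)^{-1}s$ satisfies $\langle s,y\rangle=\langle y,(I-P)y\rangle\ge\frac\lambda{3n}\langle s,y\rangle^2$. Hence
\[
\sum_{j\ge0}\langle s,P^js\rangle=\langle s,y\rangle\le\frac{3n}\lambda.
\]

Remove from $H_n(\lambda)$ all vertices in components of $H_n$ of size larger than $k$, and all shortcuts with both ends at most $\delta n$. Let $N$ be the sum of the squared component sizes of the remaining graph. A union bound over chains of distinct components of $H_n$ shows that $\IE[N\mid H_n]\le\sum_j\langle s,P^js\rangle\le3n/\lambda$ on the event \eqref{matrix}.

Let $Y$ be the set of ends of the shortcuts that were lost. The expected number of shortcuts with both ends at most $\delta n$ is at most $\lambda\delta n$. The expected number of shortcuts at a vertex $v$ is at most $\lambda(1+\log(n/v))$. By \eqref{fewlarge} we thus have $\limsup_n\IE\#Y/n\le2\lambda\delta+\alpha_k$, where $\alpha_k\to0$ as $k\to\infty$.

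Apart from removed vertices, $\cC_n(\lambda)$ is a union of at most $1+\#Y$ components of the remaining graph. These contain at most $\sqrt{(1+\#Y)N}$ vertices. By the Cauchy--Schwarz inequality,
\[
\limsup_{n\to\infty}\frac{\IE\#\cC_n(\lambda)}n\le\frac ck+\sqrt{(2\lambda\delta+\alpha_k)\frac3\lambda},
\]
and we let $k\to\infty$.
\end{proof}

\end{document}
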